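\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}
\newenvironment{Proofof}[1]{{\it Proof of #1.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\ul}{{\underline{\lambda}}}
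\newcommand{\lV}{{}^{\ul}\mathcal{V}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\DAb}{DM_{gm}^{Ab}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On the interior motive of ball quotients:\\ the case of arbitrary non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the boundary motive of any Abelian scheme over a neat ball
quotient of finite volume is of Abelian type, and we compute the exact
interval of weights around zero that it avoids. We also show that every
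non-compact neat ball quotient of dimension at least two, arithmetic or not,
carries an analogue of the universal Abelian scheme. This yields Chow motives
over number fields for the cohomology of non-uniform lattices in $\SU(n,1)$. \\

\noindent Keywords: ball quotients, non-arithmetic lattices, weight structures,
boundary motive, interior motive.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14C15 (14D07, 14G35, 14K10, 22E40).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper constructs interior motives over quotients of the complex ball
that need not be Shimura varieties. \\

For a smooth scheme $X$ over a field $k \subset \BC$, the \emph{boundary motive}
\cite{W2} is part of an exact triangle
\[
(\ast) \qquad \dMgm(X) \longto \Mgm(X) \longto \Mcgm(X) \longto \dMgm(X)[1] \; .
\]
Let $e$ be an idempotent endomorphism of $(\ast)$. If $\dMgm(X)^e$ is without
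weights $-1$ and $0$, then the $e$-part of interior cohomology of $X$ is the
realization of a canonical Chow motive, the \emph{interior motive} \cite{W3}. \\

Wildeshaus \cite[Thm.~3.8]{W5}, using computations of Ancona \cite{An}, treated
the powers of the universal Abelian threefold over a Picard modular surface.
Their boundary motive is of Abelian type. Its factor of highest weight
$(k_1,k_2)$ is without weights $-\kappa,\ldots,\kappa-1$, where
$\kappa = \min(k_1-k_2,k_2)$, and this interval is maximal. Clo\^{\i}tre
\cite{Cl} proved absence of weights $-1$ and $0$ for Picard varieties of any
dimension and regular coefficients. There are related results for
Hilbert--Blumenthal varieties \cite{W4}, Siegel threefolds \cite{W7} and genus
two Hilbert--Siegel varieties \cite{Ca}, and intersection motives exist for
Kuga families over Shimura varieties \cite{W6}.

In all these works the lattice is a congruence group, and the family is a mixed
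Shimura variety. But $\SU(n,1)$ has lattices that are not congruence groups, and
for $n = 2,3$ it is known to have non-uniform lattices that are not even
arithmetic \cite{DMo}. We extend \cite[Thm.~3.8]{W5} to all dimensions, to all
non-uniform lattices (taken neat, as usual), and to all Abelian schemes. \\

Let $S$ be a neat ball quotient of dimension $n$, and $A \to S$ any Abelian
scheme. In Section~\ref{1} we prove that $\dMgm(A)$ is of Abelian type
(Theorem~\ref{1C}). In Section~\ref{2} we compute the weights avoided by
$\dMgm(A)^e$, for any idempotent relative correspondence $e$
(Theorem~\ref{2B}). The monodromy need not come from a representation of
$\SU(n,1)$, so Kostant's theorem is not available. The answer nevertheless
depends only on the numbers $m_b$ of Jordan blocks of size $b$ in the unipotent
part of the local monodromy. The maximal interval of avoided weights is
$-\kappa,\ldots,\kappa-1$, where $\kappa+1$ is the least positive exponent in
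the Laurent polynomial
\[
(t-2+t^{-1})^{n-1} \sum_{b \ge 1} m_b \, (t^b - t^{-b}) \; .
\]
The key step is that the top weight of boundary cohomology increases strictly
with the degree. We deduce this from the vanishing of the cohomology of the
logarithmic sheaf, a tool from the theory of polylogarithms \cite{BL,W1}. \\

Section~\ref{3} contains our main result. A non-arithmetic ball quotient comes
with no moduli interpretation, so the Kuga--Sato families have to be
constructed first. Theorem~\ref{3A} does this for $n \ge 2$: the sum of the
Galois conjugates $V_\sigma$ of the standard representation of the lattice is
the first cohomology of an Abelian scheme, defined over a number field. The
coefficient systems in its powers are indexed by families
$\ul = (\lambda_\sigma)$ of dominant weights. Theorem~\ref{3Main} states that
\[
\kappa = \max \Bigl( 0 \, , \; \max_\sigma \bigl( \gap(\lambda_\sigma) -
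\sum_{\tau \ne \sigma} \wid(\lambda_\tau) \bigr) \Bigr) \; ,
\]
where $\gap$ and $\wid$ denote the smallest and the largest distance between
two entries of a weight. For a Picard modular surface there is a single
$\sigma$, and we recover $\min(k_1-k_2,k_2)$. For any lattice, a representation
of $\SU(n,1)$ of regular highest weight has an interior motive. On the other
hand, for non-arithmetic lattices, regularity of all the $\lambda_\sigma$ does
\emph{not} imply absence of weights $-1$ and $0$. \\

The proofs are in Section~\ref{4}. Theorem~\ref{3A} builds on the work of Baldi
and Ullmo \cite{BU}, who use \cite{EG} to attach an integral variation of Hodge
structure to any lattice. What we add is that a cusp forces every $V_\sigma$ to
have only two Hodge types. The passage from rigid integral local systems to
Abelian schemes follows Corlette--Simpson \cite{CS} and Langer--Simpson
\cite{LS}, who treat rank two, and rank three over a projective base. For the
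lattices of Deligne and Mostow, Abelian schemes of this kind are classical
\cite{DMo,CW}. We know of no earlier construction for a general non-uniform
lattice. \\

When $\kappa = 0$, we do not obtain a Chow motive for interior cohomology.
Section~\ref{5} provides one for intersection cohomology, for any value of
$\kappa$. We do not address the question from \cite[Sect.~5]{W5} of lifting
Hecke idempotents to Chow motives. \\

{\bf Notation and conventions}: Throughout, $k$ is a subfield of $\BC$, and the
field of coefficients $F$ is a number field. We follow \cite{V,W5} for the
category $DM_{gm}(k)_F$ and its weight structure. The (contravariant) Hodge
theoretic realization is denoted by $R$. A motive $M$ is \emph{without weights}
$\alpha,\ldots,\beta$ if there is an exact triangle
$M_{\le \alpha-1} \to M \to M_{\ge \beta+1} \to M_{\le \alpha-1}[1]$
whose terms have the indicated weights. The weight $\alpha$ \emph{occurs} in $M$
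if $M$ is not without weight $\alpha$. Hodge structures on cohomology with
coefficients are those of \cite{Sa}.

\section{Boundary motives of Abelian type}
\label{1}

A Chow motive over $k$ is \emph{of Abelian type} if over $\bar k$ it is a direct
factor of a sum of motives $\Mgm(B)(m)[2m]$, for Abelian varieties $B$. Let
$\DAb(k)_F$ be the triangulated category generated by these Chow motives. It is
stable under Tate twists and duals, and its objects are again said to be of
Abelian type.

\begin{Thm}[{\cite[Cor.~1.3, Thm.~1.12, Thm.~1.13]{W5}}] \label{1A}
The category $\DAb(k)_F$ is pseudo-Abelian. Let $M$ be one of its objects. \\[0.1cm]
(a)~If $H^m R(M) = 0$ for all $m$, then $M = 0$. \\[0.1cm]
(b)~$M$ is without weights $\alpha,\ldots,\beta$ if and only if $H^m R(M)$ is
without weights $m-\beta,\ldots,m-\alpha$, for all $m$.
\end{Thm}

In this section and the next, we use only the following property of ball
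quotients.

\begin{Def} \label{1B}
A smooth $k$-scheme $S$ of pure dimension $n \ge 1$ has \emph{Abelian cusps} if
$S_\BC$ has a smooth projective compactification $\bar S$ such that
\begin{enumerate}
\item[(1)] the boundary is a disjoint union of Abelian varieties $D_c$ of
dimension $n-1$,
\item[(2)] there is a morphism from $\bar S$ onto a projective compactification
$S^*$ of $S_\BC$, which is the identity on $S_\BC$ and contracts the $D_c$ to
distinct points $c$, the \emph{cusps}.
\end{enumerate}
\end{Def}

The fundamental group $\Gamma_c$ of a punctured tubular neighbourhood of $D_c$
is a central extension of $\pi_1(D_c) \cong \BZ^{2n-2}$ by $\BZ$. The kernel is
generated by the positive loop $T_c$ around $D_c$.

\begin{Thm} \label{1C}
Assume that $S$ has Abelian cusps, and let $A \to S$ be an Abelian scheme. Then
$\dMgm(A)$ lies in $\DAb(k)_\BQ$.
\end{Thm}

We first reduce to $k = \BC$.

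\begin{Lem} \label{1D}
Let $M \in DM_{gm}(k)_\BQ$. If $M_\BC$ is of Abelian type, then so is $M$.
\end{Lem}

\begin{Proof}
The motive $M_\BC$ is obtained from finitely many Tate twists of motives of
Abelian varieties by finitely many shifts, cones and retracts. The field $\BC$
is the filtered union of its smooth $k$-subalgebras. By continuity of
constructible motives \cite[Sect.~15.1]{CD}, the same description, with Abelian
schemes, holds over one of these subalgebras. Restricting to a closed point, we
get such a description of $M_{k'}$, for a finite extension $k'$ of $k$.

Now $M$ is a direct factor of the image of $M_{k'}$ under the functor that
regards a smooth $k'$-scheme as a $k$-scheme. An Abelian variety over $k'$,
regarded as a $k$-scheme, becomes a disjoint union of Abelian varieties over
$\bar k$. Hence $M$ is of Abelian type.
\end{Proof}

\begin{Proofof}{Theorem~\ref{1C}}
We may assume that $k = \BC$ and that $S$ is connected. Let $g$ be the relative
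dimension of $A$. We shall pull back a compactification of the universal family
over a Siegel variety.

\emph{Step 1: passage to a cover.} If $U' \to U$ is a finite \'etale Galois
cover of smooth varieties, then the morphism $\Mgm(U) \to \Mcgm(U)$ is the
invariant part of $\Mgm(U') \to \Mcgm(U')$. Thus $\dMgm(U)$ is a direct factor
of $\dMgm(U')$. The normalization of $\bar S$ in a finite \'etale cover of $S$
is smooth, and its boundary is \'etale over that of $\bar S$, because the latter
is a smooth divisor. So it again satisfies \ref{1B}~(1), the only condition used
in this proof.

We may therefore replace $S$ by Galois covers, and $A$ by an isogenous Abelian
scheme. In this way we arrange that $A$ is principally polarized, with a level
$3$ structure. Then $T_c$ acts on $H_1 \cong \BZ^{2g}$ by a matrix satisfying
$(T_c-1)^2 = 0$. If this action is not trivial, write $T_c = 1 + d_c N_c$, with
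$d_c \ge 1$ and $N_c$ a primitive integral matrix. Choose $m \ge 3$ divisible by
all the $d_c$, and replace $S$ by the cover that trivializes the $m$-torsion.
The local monodromies become conjugates of $T_c^{m/d_c} = 1 + mN_c$. Hence each
new $T_c$ either acts trivially, or is a \emph{primitive} element in the lattice
of translations attached to a boundary component of the Siegel variety $X$ of
level $m$. It spans a rational ray in the corresponding cone of positive forms.

\emph{Step 2: compactification.} Let $Y \to X$ be the universal family. Choose a
smooth projective toroidal compactification $\bar X$ whose cone decomposition
contains the rays just found. Choose a smooth projective toroidal
compactification $\bar Y \to \bar X$ of $Y \to X$. We use the following
properties of the construction (\cite[Chap.~VI, \S 1]{FC}; see also
\cite[Chap.~6, 7, 9]{P}).
\begin{enumerate}
\item[(i)] The preimage of $X$ is $Y$. Over a boundary stratum of codimension
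one, the morphism is given in local analytic coordinates by
$(x,y,z) \mapsto (x_1^{a_1} \cdots x_l^{a_l}, z)$. The first coordinate of the
target is an equation of the stratum.
\item[(ii)] Each stratum of $\bar Y$ is a torsor under a split torus over an
Abelian scheme over a stratum of $\bar X$.
\end{enumerate}

Let $f: S \to X$ be the classifying map, and $s$ a local equation of $D_c$. If
$T_c$ acts trivially, then $f$ extends across $D_c$ as a map to $X$. Otherwise,
$T_c$ is the translation by a symmetric matrix $\beta_c$, and the period matrix
of $A$ is $\frac{\log s}{2\pi i} \, \beta_c$ plus a matrix that is holomorphic
across $D_c$. So $f$ extends to $\bar S \to \bar X$, and maps $D_c$ into the
stratum of codimension one attached to the ray of $\beta_c$. Since $\beta_c$ is
primitive, an equation of this stratum pulls back to $s$ times a unit. By (i),
\[
\bar A := \bar S \times_{\bar X} \bar Y
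\]
is a smooth compactification of $A$. By (ii), its boundary is stratified by
smooth varieties $Z$, each of which is a torsor under a split torus over an
Abelian scheme $B$ over some $D_c$.

\emph{Step 3: the strata.} Over a finite \'etale cover $D'$ of $D_c$, the
Abelian scheme $B$ is classified by a map to a fine moduli space of polarized
Abelian varieties. This map lifts to a holomorphic map from $\BC^{n-1}$ to a
bounded domain, so it is constant. Thus $B \times_{D_c} D'$ is an Abelian
variety, and $\Mgm(B)$ is of Abelian type. As in the proof of
\cite[Thm.~4.1]{W5}, $Z$ is obtained from $B$ by repeatedly taking the
complement of the zero section in a line bundle. Homotopy invariance and the
Gysin triangle show that $\Mgm(Z)$ is of Abelian type. By duality, so is
$\Mcgm(Z)$.

The Gysin and localization triangles \cite{V} now show that the cones of
$\Mgm(A) \to \Mgm(\bar A)$ and $\Mgm(\bar A) \to \Mcgm(A)$ are of Abelian type.
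Hence so is the cone $\dMgm(A)[1]$ of their composition.
\end{Proofof}

\section{A numerical criterion for the existence of the interior motive}
\label{2}

Let $S$ be of dimension $n$, with Abelian cusps.

\begin{Def} \label{2A}
Let $\BV$ be a local system on $S(\BC)$, over a field of characteristic zero.
For a cusp $c$, let $V_c$ be the largest $\Gamma_c$-submodule of a nearby fibre
on which $\Gamma_c$ acts unipotently. Let $m_{b,c}$ be the number of Jordan
blocks of size $b$ of $T_c$ on $V_c$. Put
\[
P_{\BV,c}(t) := (t-2+t^{-1})^{n-1} \sum_{b \ge 1} m_{b,c} \, (t^b - t^{-b}) \; ,
\qquad P_\BV := \sum_c P_{\BV,c} \; .
\]
If $P_\BV \ne 0$, define $\kappa(\BV) \ge 0$ by requiring that $\kappa(\BV)+1$
be the least positive exponent in $P_\BV$.
\end{Def}

Let $\pi: A \to S$ be an Abelian scheme, and $e$ an idempotent endomorphism of
the relative Chow motive $h(A/S)$, with coefficients in $F$. It acts on the
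triangle $(\ast)$ for $A$; see \cite[Sect.~2]{W5}. Put
\[
\BV^r := (R^r \pi_* F)^e \; , \qquad \BV_e := \bigoplus_r \BV^r \; .
\]

\begin{Thm} \label{2B}
If $P_{\BV_e} = 0$, then $\dMgm(A)^e = 0$. Otherwise, put
$\kappa := \kappa(\BV_e)$. Then $\dMgm(A)^e$ is without weights
\[
-\kappa, -(\kappa-1), \ldots, \kappa-1 \; ,
\]
and the weights $-(\kappa+1)$ and $\kappa$ both occur in it. In particular,
$\dMgm(A)^e$ is without weights $-1$ and $0$ if and only if the coefficient of
$t$ in $P_{\BV_e}$ is zero.
\end{Thm}

\begin{Rem}
Write $m_b := \sum_c m_{b,c}$. For curves, the criterion reads $m_1 = 0$. For
surfaces, it reads $m_2 = 2m_1$, and $\kappa+1$ is the largest integer up to
which $m_b = b \, m_1$.
\end{Rem}

For the proof, fix a cusp $c$ and write $D := D_c$, $T := T_c$. Let
$i: D \to \bar S$ and $j: S_\BC \to \bar S$ be the inclusions. Let $\BV$ be a
polarizable variation of $\BQ$-Hodge structure of weight $r$ on $S(\BC)$, with
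quasi-unipotent local monodromy. Put
\[
\CK := i^* Rj_* \BV \; , \qquad \partial_c H^q := H^q(D,\CK) \; .
\]
We recall three standard facts \cite{Sch,Sa}.
\begin{enumerate}
\item[(H1)] The cohomology sheaves of $\CK$ are $\CH^0 = \ker(T-1)$ and
$\CH^1 = \coker(T-1)(-1)$. They are graded-polarizable variations of mixed Hodge
structure on $D$, induced by the limit mixed Hodge structure. A unipotent Jordan
block of $T$ of size $b$ contributes one dimension of weight $r+1-b$ to $\CH^0$,
and one dimension of weight $r+1+b$ to $\CH^1$.
\item[(H2)] The dual of $\partial_c H^q$ is isomorphic to
$\partial_c H^{2n-1-q}(r+n)$.
\item[(H3)] The weights of $\partial_c H^q$ are $\le r+q$ if $q \le n-1$, and
$\ge r+q+1$ if $q \ge n$.
\end{enumerate}
The first half of (H3) holds because for $q \le n-1$, the $\partial_c H^q$ form
the stalk at $c$ of the intersection complex of $\BV$ on $S^*$, which is pure.
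The second half then follows from (H2).

\begin{Lem} \label{2C}
We have
\[
\sum_{q,w} (-1)^q \dim \bigl( \Gr^W_w \partial_c H^q \bigr) \, t^{\,r+n-w}
= P_{\BV,c}(t) \; .
\]
\end{Lem}

\begin{Proof}
Consider the generalized eigenspace of $T$ for the eigenvalue $1$. Commutators
in $\Gamma_c$ are powers of the central element $T$. Hence on this space, the
semi-simple part of any element of $\Gamma_c$ commutes with $\Gamma_c$. Taking
simultaneous eigenspaces, we write it as the direct sum of $V_c$ and of a module
without trivial subquotient.

It follows that the trivial local system has multiplicity $m_{b,c}$ in both
$\Gr^W_{r+1-b} \CH^0$ and $\Gr^W_{r+1+b} \CH^1$. These local systems are
polarizable variations, hence semi-simple. Over $\BC$ they are therefore sums of
characters of $\pi_1(D)$, and the non-trivial characters have no cohomology. So
their $p$-th cohomology has dimension $m_{b,c} \binom{2n-2}{p}$. It is pure, of
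weight $r+1-b+p$ and $r+1+b+p$, respectively. The left hand side thus equals
\[
(1-t^{-1})^{2n-2} \sum_b m_{b,c} \, (t^{n-1+b} - t^{n-1-b}) = P_{\BV,c}(t) \; .
\]
\end{Proof}

An Euler characteristic can hide weights through cancellation. The next lemma
excludes this for the weights that we need.

\begin{Lem} \label{2D}
Let $q \le n-2$. If the weight $w$ occurs in $\partial_c H^q$, then some weight
$\ge w+1$ occurs in $\partial_c H^{q+1}$.
\end{Lem}

\begin{Proof}
Let $\Lambda := \pi_1(D)$, and let $J \subset \BQ[\Lambda]$ be the augmentation
ideal. The local system $\CL_m := \BQ[\Lambda]/J^{m+1}$ underlies an admissible
variation of mixed Hodge structure on $D$ \cite{HZ}. We have $\CL_0 = \BQ$, and
exact sequences
\[
0 \longto \Sym^m H_1(D,\BQ) \longto \CL_m \longto \CL_{m-1} \longto 0 \; ,
\]
whose first term is constant, of weight $-m$.

We claim that $\varprojlim_m H^q(D,\CK \otimes \CL_m) = 0$. Inverse limits are
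exact on systems of finite dimensional spaces. Over $\BC$, both $\CH^0$ and
$\CH^1$ are successive extensions of characters $\chi$ of $\Lambda$. So it
suffices to show that $\varprojlim_m H^p(\Lambda, \chi \otimes \CL_m) = 0$ for
$p < 2n-2$. Let $\gamma_1,\ldots,\gamma_{2n-2}$ be a basis of $\Lambda$. The
limit is the Koszul cohomology of the elements $\chi(\gamma_l)\gamma_l - 1$ of
$\BC[[\gamma_1-1,\ldots,\gamma_{2n-2}-1]]$. They form a regular sequence if
$\chi = 1$, and one of them is a unit otherwise. This proves the claim. By finite
dimensionality, the map
\[
H^q(D,\CK \otimes \CL_m) \longto \partial_c H^q
\]
is zero for large $m$.

Now assume that all weights of $\partial_c H^{q+1}$ are $\le w$. For $m \ge 1$,
the last term of the exact sequence
\[
H^q(D,\CK \otimes \CL_m) \longto H^q(D,\CK \otimes \CL_{m-1}) \longto
\partial_c H^{q+1} \otimes \Sym^m H_1(D,\BQ)
\]
then has weights $< w$. So the first arrow is surjective on $\Gr^W_w$. Composing
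these arrows, we get $\Gr^W_w \partial_c H^q = 0$, a contradiction.
\end{Proof}

Let $E(\BV,c)$ be the set of integers $r+q-w$, for all $q$ and all weights $w$
of $\partial_c H^q$.

\begin{Prop} \label{2E}
The set $E(\BV,c)$ is stable under $\alpha \mapsto -1-\alpha$. If it is empty,
then $P_{\BV,c} = 0$. Otherwise, let $\kappa_c$ be its least non-negative
element. Then $\kappa_c+1$ is the least positive exponent in $P_{\BV,c}$, and the
corresponding coefficient has sign $(-1)^{n-1}$.
\end{Prop}

\begin{Proof}
The first two claims follow from (H2) and Lemma~\ref{2C}. Assume that $E(\BV,c)$
is not empty. By (H2), $\partial_c H^q \ne 0$ for some $q \le n-1$. By
Lemma~\ref{2D}, $\partial_c H^{n-1} \ne 0$. Let $w_0$ be its largest weight. By
the same lemma, for $q \le n-1$ the weights of $\partial_c H^q$ are at most
$w_0 - (n-1-q)$. By (H3), the non-negative elements of $E(\BV,c)$ are those
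coming from $q \le n-1$. Hence $\kappa_c = r+n-1-w_0$.

In degrees $q \ge n$, all weights exceed $r+n$. So no weight $w$ with
$w_0 < w \le r+n$ occurs in any degree, and $w_0$ occurs only in degree $n-1$.
Now apply Lemma~\ref{2C}.
\end{Proof}

\begin{Proofof}{Theorem~\ref{2B}}
By Theorem~\ref{1C}, $\dMgm(A)^e$ is of Abelian type. By
\cite[Prop.~2.3]{W5}, $H^m R(\dMgm(A)^e)$ is the $e$-part of the $m$-th boundary
cohomology of $A(\BC)$. The Leray spectral sequence for boundary cohomology
respects Hodge structures and the action of $e$; see the proof of
\cite[Prop.~4.3]{W5}. It degenerates, since $R\pi_* \BQ$ is the sum of its
shifted cohomology sheaves. Thus $H^m R(\dMgm(A)^e)$ is a successive extension of
the groups $\partial_c H^{m-r}$ attached to the $\BV^r$, for all $c$ and $r$.
Here we regard $\BV^r$ as a variation over $\BQ$, which multiplies its
polynomials by $[F:\BQ]$.

By Theorem~\ref{1A}, $\dMgm(A)^e$ avoids an interval of weights exactly when this
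interval misses all the sets $E(\BV^r,c)$, and it vanishes if these sets are all
empty. Furthermore, $P_{\BV_e}$ is the sum of the $P_{\BV^r,c}$. By
Proposition~\ref{2E}, the lowest positive terms of the non-zero summands all have
the same sign. Hence $P_{\BV_e} = 0$ only if all the sets are empty, and
otherwise $\kappa(\BV_e)$ is the least non-negative element of their union. The
union is stable under $\alpha \mapsto -1-\alpha$, and the theorem follows.
\end{Proofof}

\section{Statement of the main result}
\label{3}

From now on, $n \ge 2$. Let $V$ be a complex Hermitian space of signature
$(n,1)$, and $\BB$ the ball of negative lines in $V$. We call a lattice
$\Gamma \subset \SU(V)$ \emph{neat} if it is torsion free and the stabilizers of
its cusps are unipotent. Every lattice in $\mathrm{PU}(V)$ has a subgroup of
finite index that lifts to a neat lattice; see \cite{Hu}.

Fix a neat non-uniform lattice $\Gamma$. We do not assume that it is arithmetic.
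By \cite{Mk}, the quotient $S_\Gamma := \Gamma \backslash \BB$ is a smooth
quasi-projective variety with Abelian cusps. The groups $\Gamma_c$ are the
stabilizers of the cusps. Each of them is a lattice in the unipotent radical of a
parabolic subgroup, and $T_c$ generates its center.

Let $L \subset \BC$ be the field generated by the traces of the elements of
$\Gamma$ on $V$.

\begin{Thm} \label{3A}
(a)~The field $L$ is a CM field, and the representation $V$ of $\Gamma$ has a
model $V_L$ over $L$. \\[0.1cm]
(b)~There exist a number field $k$, a model $S$ of $S_\Gamma$ over $k$, and an
Abelian scheme $\pi: A \to S$ with an action of the ring of integers $\Fo_L$,
such that $R^1 \pi_* \BQ$ is $L$-linearly isomorphic to the local system $V_L$ on
$S_\Gamma$.
\end{Thm}

Fix such an $A$. For an embedding $\sigma: L \to \BC$, put
$V_\sigma := V_L \otimes_{L,\sigma} \BC$. Choose a CM type $\Phi$ of $L$
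containing the inclusion $\id$, and let $F \subset \BC$ be the Galois closure of
$L$.

For a partition $\mu = (\mu_0 \ge \ldots \ge \mu_n \ge 0)$, let $\BS_\mu$ be the
Schur functor, and put
\[
\gap(\mu) := \min_i \, (\mu_i - \mu_{i+1}) \; , \qquad
\wid(\mu) := \mu_0 - \mu_n \; .
\]
The $\BS_\mu V$ exhaust the irreducible representations of $\SL(V)$, and $\mu$ is
\emph{regular} if $\gap(\mu) \ge 1$. For a family
$\ul = (\lambda_\sigma)_{\sigma \in \Phi}$ of such partitions, put
\[
V_\ul := \bigotimes_{\sigma \in \Phi} \BS_{\lambda_\sigma} V_\sigma \; ,
\qquad r := \sum_{\sigma \in \Phi} |\lambda_\sigma| \; .
\]
Since $V_{\bar\sigma}$ is dual to $V_\sigma$, the relative cohomology of any
power of $A$ over $S$, with complex coefficients, is a direct sum of local
systems $V_\ul$.

The field $L$ acts on the relative Chow motive $h^1(A/S)$ \cite{DMu,Ki}. With
coefficients in $F$, this motive therefore splits into factors $h^1_\sigma$ that
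realize to the $V_\sigma$, placed in degree one.

\begin{Def}
Define $\lV$ as the tensor product over $\sigma \in \Phi$ of the images of
$h^1_\sigma$ under the Schur functors of the transposed partitions
${}^t\lambda_\sigma$. It is the image of an idempotent $e_\ul$ of $h(A^r/S)$.
Write $\Mgm(\lV)$, $\Mcgm(\lV)$ and $\dMgm(\lV)$ for the $e_\ul$-parts of the
terms of $(\ast)$ for $A^r$.
\end{Def}

The transposition accounts for the odd degree of $h^1_\sigma$. The realization of
$\lV$ is concentrated in degree $r$, and its complexification is $V_\ul$. We can
now state the main result.

\begin{Thm} \label{3Main}
Let $\Gamma$ be any neat non-uniform lattice in $\SU(n,1)$, with $n \ge 2$. For
all $N \ge 0$, the motive $\dMgm(A^N)$ is of Abelian type over $k$. For any
$\ul$, put
\[
\kappa := \max \Bigl( 0 \, , \; \max_{\sigma \in \Phi} \bigl( \gap(\lambda_\sigma) -
\sum_{\tau \in \Phi, \, \tau \ne \sigma} \wid(\lambda_\tau) \bigr) \Bigr) \; .
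\]
Then $\dMgm(\lV)$ is without weights
\[
-\kappa, -(\kappa-1), \ldots, \kappa-1 \; ,
\]
and the weights $-(\kappa+1)$ and $\kappa$ both occur in it. In particular, it is
without weights $-1$ and $0$ if and only if
$\gap(\lambda_\sigma) > \sum_{\tau \ne \sigma} \wid(\lambda_\tau)$ for some
$\sigma \in \Phi$.
\end{Thm}

Theorems~\ref{3A} and \ref{3Main} are proved in Section~\ref{4}. We first record
their consequences.

\begin{Cor} \label{3B}
Assume $\kappa \ge 1$. \\[0.1cm]
(a)~The morphism $\Mgm(\lV) \to \Mcgm(\lV)$ factors canonically through a Chow
motive $\Gr_0 \Mgm(\lV)$ over the number field $k$. The endomorphisms of
$\Mgm(\lV)$, and those of $\Mcgm(\lV)$, act on it. \\[0.1cm]
(b)~This Chow motive is canonically a direct factor of the motive of every smooth
compactification of $A^r$. \\[0.1cm]
(c)~Its Hodge theoretic and $\ell$-adic realizations are the $e_\ul$-part of
interior cohomology of $A^r$.
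\end{Cor}

\begin{Proof}
These statements follow from the absence of weights $-1$ and $0$, by
\cite[Thm.~4.3, Cor.~4.6, Thm.~4.7, Thm.~4.8]{W3}. See \cite[Cor.~3.9]{W5} for
this form of the functoriality statement.
\end{Proof}

\begin{Cor}
Let $W$ be an irreducible algebraic representation of $\SU(n,1)$ of regular
highest weight. Then for every neat non-uniform lattice $\Gamma$, the interior
cohomology $H^*_!(S_\Gamma,W)$ is, up to a shift of degree, the complexified
realization of a Chow motive over a number field.
\end{Cor}

\begin{Proof}
Let $\lambda_\id$ be the highest weight of $W$, and let the other
$\lambda_\sigma$ be zero.
\end{Proof}

\begin{Rem}
(a)~Consider a Picard modular surface over its reflex field, with the idempotent
of \cite[Sect.~3]{W5}. Over $\BC$, its components are neat ball quotients, and
the local system on each of them is $\BS_{(k_1,k_2,0)} V$. Theorems~\ref{1C} and
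\ref{2B}, together with Lemma~\ref{4C} below, give back \cite[Thm.~3.8]{W5}, over
the reflex field. \\[0.1cm]
(b)~If $\Gamma$ is not arithmetic, then $\Phi$ has at least two elements. Indeed,
$\Gamma$ preserves an $\Fo_L$-lattice and a Hermitian form on $V_L$
(Lemma~\ref{4A}), so it is arithmetic when $L$ is imaginary quadratic. Taking all
the $\lambda_\sigma$ equal to one regular partition then gives $\kappa = 0$. So
regularity does not imply absence of weights $-1$ and $0$, in contrast with
\cite{W4,W5,Cl,W7,Ca}.
\end{Rem}

\section{Proof of the main result}
\label{4}

We begin with Theorem~\ref{3A}. For a cusp $c$, let $I \subset K \subset V$ be
the image and the kernel of $T_c - 1$. Then $I$ is the isotropic line defining
the cusp, and $K = I^\perp$. The group $\Gamma_c$ is Zariski dense in the
unipotent radical of the stabilizer of $I$. Hence:
\begin{enumerate}
\item[(U)] $\dim I = 1$, the group $\Gamma_c$ acts trivially on $I$, $K/I$ and
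$V/K$, and $V^{\Gamma_c} = I$.
\end{enumerate}
All Galois conjugates of $V$ inherit this property.

\begin{Lem} \label{4A}
Theorem~\ref{3A}~(a) holds. The group $\Gamma$ preserves an $\Fo_L$-lattice and a
non-degenerate Hermitian form $H$ on $V_L$. Each $V_\sigma$ underlies a polarized
complex variation of Hodge structure on $S_\Gamma$.
\end{Lem}

\begin{Proof}
We transfer the results of \cite{BU} from the adjoint to the standard
representation. By \cite[Thm.~1.3.1]{BU}, the adjoint representation of $\Gamma$
is defined over the integers of a number field. So if
$\xi_0,\ldots,\xi_n$ are the eigenvalues of an element of $\Gamma$, then the
$\xi_i/\xi_l$ are algebraic integers. The same then holds for
$\xi_i^{n+1} = \prod_l \xi_i/\xi_l$. Thus all traces are algebraic integers. As
$\Gamma$ is finitely generated, $L$ is a number field.

By Borel's density theorem, $V$ is irreducible and not self-dual. The $L$-span of
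$\Gamma$ in $\mathrm{End}(V)$ is therefore a central simple algebra of degree
$n+1$, and the $\Fo_L$-span is an order in it \cite{Ba}. This algebra contains
the element $T_c-1$ of rank one, so it is split. This gives $V_L$ and the stable
lattice.

We have $H^1(\Gamma,\mathfrak{sl}(V)) = 0$ (\cite{GR}; see
\cite[Sect.~1.3]{BU}), and hence $H^1(\Gamma,\mathfrak{sl}(V_\sigma)) = 0$ for
all $\sigma$. So the conjugacy class of $V_\sigma$ is open in
$\mathrm{Hom}(\Gamma,\SL_{n+1}(\BC))$. It is also closed, by irreducibility. By
\cite[Thm.~10.5]{Mc}, every point of this space can be deformed to the monodromy
of a polarized complex variation. Thus $V_\sigma$ itself underlies one.

In particular, $V_\sigma$ carries an invariant Hermitian form. Hence for
$\gamma \in \Gamma$,
\[
\overline{\sigma(\tr \gamma)} = \sigma(\tr \gamma^{-1})
= \sigma(\overline{\tr \gamma}) \; .
\]
So complex conjugation preserves $L$ and commutes with all its embeddings. It is
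not trivial on $L$, since $V$ is not self-dual. Thus $L$ is a CM field. The
conjugate and the dual of $V_L$ have the same character. An isomorphism between
them is unique up to a scalar, and by Hilbert's Theorem~90 it can be scaled to a
Hermitian form $H$.
\end{Proof}

\begin{Prop} \label{4B}
There is an Abelian scheme over the complex variety $S_\Gamma$, with an action of
$\Fo_L$, whose first relative cohomology is $V_L$. On $V_\id = V$, its Hodge
filtration is given by the tautological line of $\BB$.
\end{Prop}

\begin{Proof}
For each $\sigma \in \Phi$, choose a polarized complex variation on $V_\sigma$,
indexed so that its weight is one. On $V_\id$, take the tautological variation.
Give $V_{\bar\sigma}$ the conjugate structure. This makes $V_L$ into a variation
of $\BQ$-Hodge structure of weight one, with an action of $L$. At this stage, its
Hodge types $(p,1-p)$ are arbitrary.

Any variation obtained in this way is polarizable. Indeed, by Schur's lemma, the
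form induced by $H$ on $V_\sigma$ is a real multiple of the polarization. So
$\tr_{L/\BQ}(\zeta H)$ is a polarization, for a purely imaginary $\zeta \in L$
with suitable signs at the places in $\Phi$.

Fix a cusp $c$. By (H1) and (U), there is an exact sequence
$0 \to I \to K \to K/I \to 0$ of variations of mixed Hodge structure on $D_c$
with $L$-action. The outer terms are constant, of weights $0$ and $1$. The
$\sigma$-component of the connecting homomorphism is a map
\[
(K/I)_\sigma \longto H^1(D_c,\BC) \otimes I_\sigma
\]
that respects Hodge types. It is injective, since $H^0(D_c,K) = I$ by (U).

Let $(p,-p)$ be the type of the line $I_\sigma$. It follows that $(K/I)_\sigma$
has only the types $(p+1,-p)$ and $(p,1-p)$. In the limit mixed Hodge structure,
$\log T_c$ identifies $V_\sigma/K_\sigma$ with $I_\sigma(-1)$, which has type
$(p+1,1-p)$. So the graded pieces of the limit Hodge filtration on $V_\sigma$ lie
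in degrees $p$ and $p+1$. They have the same dimensions as the graded pieces of
the Hodge filtration itself. Thus $V_\sigma$ has only the types $(p+1,-p)$ and
$(p,1-p)$.

After re-indexing each $V_\sigma$, we may assume that $p = 0$. The stable
$\Fo_L$-lattice in $V_L$ is then a polarizable variation of $\BZ$-Hodge structure
of type $\{(1,0),(0,1)\}$. By \cite[4.4.3]{De}, it comes from an Abelian scheme.
\end{Proof}

\begin{Proofof}{Theorem~\ref{3A}}
It remains to descend to a number field. Spread out the compactification of
$S_\Gamma$, its boundary, and the Abelian scheme with its $\Fo_L$-action. We get
a smooth connected $\bar\BQ$-variety $B$, a smooth projective family
$\bar\CS \to B$, a smooth relative divisor $\CD$, and an Abelian scheme over
$\CS := \bar\CS - \CD$. The fibre at some $u_0 \in B(\BC)$ is the situation of
Proposition~\ref{4B}.

Over a small ball $U$ around $u_0$, the pair $(\bar\CS,\CD)$ is topologically
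trivial. The $\id$-component of the first relative cohomology is then a polarized
variation on $\CS_U$, with monodromy $V$. Its period map is a holomorphic map
$\rho: \CS_U \to S_\Gamma$, which is the identity on the fibre over $u_0$. In
particular, $\rho$ is a homotopy equivalence on every fibre $\CS_u$. We claim
that the induced map
\[
\tilde\rho : \CS_U \longto S_\Gamma \times U
\]
is an isomorphism.

First, $\tilde\rho$ is proper. Points converging to a point of $\CD_U$ lie on
loops around $\CD_U$ whose hyperbolic lengths, in transversal punctured discs,
tend to zero. By the Schwarz lemma, their images under $\rho$ lie on
non-contractible loops whose lengths tend to zero. So these images leave every
compact subset of $S_\Gamma$.

Next, $\tilde\rho$ is finite. A compact subvariety of $\CS_u$ of positive
dimension has a non-zero homology class, as $\CS_u$ is K\"ahler. It therefore
cannot be contracted by a homotopy equivalence.

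A finite holomorphic map between connected manifolds of the same dimension is
flat. The degree of $\tilde\rho$ is one, as we see over $u_0$. This proves the
claim.

Now choose $u \in U \cap B(\bar\BQ)$. The biholomorphic map $\CS_u \to S_\Gamma$
sends each end to a cusp. So it extends to a continuous map
$\bar\CS_u \to S^*$, which is holomorphic by Riemann's extension theorem, and
hence algebraic. The fibre over $u$ is therefore a model of $S_\Gamma$ over a
number field, and the Abelian scheme over it has the required monodromy.
\end{Proofof}

To prove Theorem~\ref{3Main}, we evaluate the polynomial of Definition~\ref{2A}.
For a representation $W$ of $\SL_{n+1}$, let $m_b$ be the number of Jordan blocks
of size $b$ of a transvection acting on $W$. Put
\[
Q_W := (t-2+t^{-1})^{n-1} \sum_b m_b \, (t^b - t^{-b}) \; .
\]

\begin{Lem} \label{4C}
For $W = \BS_\mu \BC^{n+1}$, the least positive exponent in $Q_W$ is
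$\gap(\mu)+1$. Its coefficient has sign $(-1)^{n-1}$.
\end{Lem}

\begin{Proof}
Restrict $W$ to the copy of $\SL_2$ acting on the first and last coordinates.
This gives
\[
\sum_b m_b \, (t^b - t^{-b}) = (t-t^{-1}) \, s_\mu(t,1,\ldots,1,t^{-1}) \; ,
\]
where
\[
s_\mu(x_0,\ldots,x_n) = \frac{\det(x_a^{l_i})}{\prod_{a<a'} (x_a - x_{a'})} \; ,
\qquad l_i := \mu_i + n - i \; .
\]
Put $x_0 = t$ and $x_n = t^{-1}$, expand the determinant along the first and last
rows, and let the other $x_a$ tend to $1$. Since
$(t-1)(1-t^{-1}) = t-2+t^{-1}$, we obtain
\[
Q_W = \sum_{0 \le i < j \le n} (-1)^{n+i+j} \, d_{ij} \,
(t^{l_i-l_j} - t^{l_j-l_i}) \; .
\]
Here $d_{ij} > 0$, being the dimension of an irreducible representation of
$\mathrm{GL}_{n-1}$. The minimum of the $l_i - l_j$ is $\gap(\mu)+1$, and it is
attained only for pairs with $j = i+1$.
\end{Proof}

\begin{Lem} \label{4D}
Let $n \ge 2$, and let $\lambda_1,\ldots,\lambda_d$ be partitions with $n+1$
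entries. Put $\delta_s := \gap(\lambda_s) - \sum_{s' \ne s} \wid(\lambda_{s'})$.
The minimum of $\gap(\mu)$, taken over the highest weights $\mu$ of the
constituents of $\bigotimes_s \BS_{\lambda_s} \BC^{n+1}$, equals
$\max(0,\delta_1,\ldots,\delta_d)$.
\end{Lem}

\begin{Proof}
First suppose that the largest of the $\delta_s$, say $\delta_1$, is positive.
Put $w := \sum_{s>1} \wid(\lambda_s)$. The weights $\nu$ of
$\bigotimes_{s>1} \BS_{\lambda_s} \BC^{n+1}$ satisfy
$\nu_i - \nu_{i+1} \ge -w$, and for each $i$ some extremal weight gives equality.
All the $\lambda_1 + \nu$ are thus dominant. By Weyl's character formula, they are
exactly the highest weights of the constituents. The minimum is therefore
$\gap(\lambda_1) - w = \delta_1$.

Now suppose that all $\delta_s \le 0$. We must find a constituent with two equal
entries. This is clear if $d = 1$.

\emph{Reduction to $d = 2$.} Let $d \ge 3$, and order the $\lambda_s$ by
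decreasing width. Replace the last two factors by their constituent of highest
weight $\lambda_{d-1} + \lambda_d$. Widths add, and
\[
\gap(\lambda_{d-1} + \lambda_d) \le \tfrac{1}{n} \wid(\lambda_{d-1} + \lambda_d)
\le \wid(\lambda_1) \; .
\]
So the hypothesis is preserved.

\emph{Reduction to $n = 2$.} Assume $\wid(\lambda_1) \ge \wid(\lambda_2)$. Form a
triple $\xi_1$ from two adjacent entries of $\lambda_1$ that realize its gap,
together with the first or the last entry. We can do this so that
$\wid(\xi_1) \ge \frac{1}{2} \wid(\lambda_1)$. Form a triple $\xi_2$ from the
first, second and last entries of $\lambda_2$. Then
\[
\gap(\xi_1) \le \wid(\xi_2) \; , \qquad
\gap(\xi_2) \le \tfrac{1}{2} \wid(\lambda_2) \le \wid(\xi_1) \; .
\]
So $(\xi_1,\xi_2)$ satisfies the hypothesis for $n = 2$. By the theorem of
Klyachko and Knutson--Tao \cite[Thm.~1, Thm.~11]{Fu}, a partition occurs in the
tensor product of two others if and only if it is the spectrum of a sum of two
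Hermitian matrices having these two partitions as spectra. Using block diagonal
matrices, we see that any constituent for $(\xi_1,\xi_2)$ appears among the
entries of a constituent for $(\lambda_1,\lambda_2)$.

\emph{The case $d = n = 2$.} After twisting by determinants, write the two
partitions as $(a+b,b,0)$ and $(a'+b',b',0)$. Exchanging them and passing to the
duals if necessary, we may assume that $a'+b' \le a+b$ and $a \le b$. The
hypothesis gives $a \le a'+b'$. Put
\[
y := \max(0,a'-a) \; , \qquad x := a'+b'-a-y \; .
\]
Then $0 \le y \le \min(b,a')$ and $0 \le x \le b'$. To the three rows of
$(a+b,b,0)$, add $x$, $a$ and $y$ boxes labelled $1$. Then add $0$, $x$ and
$b'-x$ boxes labelled $2$. Both additions are horizontal strips, because
$y \le b$ and
\[
y+b'-x = 2y+a-a' \le a+b \; .
\]
The lattice word condition holds because $b' \le x+a$. By the
Littlewood--Richardson rule, $(a+b+x,\, a+b+x,\, y+b'-x)$ is a constituent.
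\end{Proof}

\begin{Proofof}{Theorem~\ref{3Main}}
The first claim is a special case of Theorem~\ref{1C}. By (U), every $\Gamma_c$
acts unipotently on $V_\ul$, and $T_c$ acts on each $V_\sigma$ as a transvection.
Choose isomorphisms $V_\sigma \cong \BC^{n+1}$ under which these transvections
coincide. We do not need them to be $\Gamma_c$-equivariant. They show that
\[
P_{V_\ul,c} = Q_W \; , \qquad \text{where} \quad
W := \bigotimes_{\sigma \in \Phi} \BS_{\lambda_\sigma} \BC^{n+1} \; .
\]
By Lemma~\ref{4C}, $\kappa(V_\ul)$ is the minimum of $\gap(\mu)$ over the
constituents $\mu$ of $W$. By Lemma~\ref{4D}, this minimum is $\kappa$. It remains
to apply Theorem~\ref{2B} to $A^r$ and $e_\ul$.
\end{Proofof}

\section{The motive for intersection cohomology}
\label{5}

When the weights $-1$ and $0$ do occur, Theorem~\ref{1C} still allows us to use
the minimal weight filtrations of \cite{W6}. We return to the setting of
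Section~\ref{2}, and assume that $\BV_e = \BV^r$ for a single $r$. This covers all
the motives $\lV$.

\begin{Thm}
The morphism $\Mgm(A)^e \to \Mcgm(A)^e$ factors through a Chow motive $M_0$ over
$k$ such that, for all $q$, the Hodge structure $H^{r+q} R(M_0)$ is isomorphic to
the intersection cohomology $IH^q(S^*,\BV_e)$.
\end{Thm}

\begin{Proof}
The motive $\dMgm(A)^e$ is of Abelian type. By \cite[Prop.~1.8]{W5} and
\cite[Thm.~2.2]{W6}, it has a weight filtration
\[
C_{\le -1} \longto \dMgm(A)^e \longto C_{\ge 0} \longto C_{\le -1}[1]
\]
in $\DAb(k)_F$ whose last arrow lies in the radical. By \cite[Lemma~1.11]{W5},
this arrow induces zero on cohomology. We get exact sequences
\[
0 \longto H^m R(C_{\ge 0}) \longto H^m R(\dMgm(A)^e) \longto
H^m R(C_{\le -1}) \longto 0 \; ,
\]
whose outer terms have weights $\le m$ and $\ge m+1$, respectively. Put
$m = r+q$. By (H3), the right hand term vanishes for $q \le n-1$, and the left
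hand term vanishes for $q \ge n$.

Let $M_0$ be a cone of $C_{\le -1} \to \Mgm(A)^e$. The octahedral axiom gives the
required factorization, together with an exact triangle
\[
C_{\ge 0} \longto M_0 \longto \Mcgm(A)^e \longto C_{\ge 0}[1] \; .
\]
The motive $\Mgm(A)^e$ has weights $\le 0$, and $\Mcgm(A)^e$ has weights $\ge 0$
\cite[Sect.~1]{W3}. Hence $M_0$ is pure of weight zero, that is, a Chow motive.
The two triangles and the vanishing just proved identify $H^{r+q} R(M_0)$ with
\[
H^q(S(\BC),\BV_e) \; , \quad H^n_!(S(\BC),\BV_e) \; , \quad H^q_c(S(\BC),\BV_e)
\]
for $q<n$, $q=n$ and $q>n$, respectively. Since the boundary of $S^*$ is finite,
these are its intersection cohomology groups.
\end{Proof}

\end{document}
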